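\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bk}{\bar{k}}
\newcommand{\hL}{\widehat{L}}

\begin{document}

\title[The largest non-giant components of bounded size rules]{On the largest non-giant components of bounded size rules outside the critical window}
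\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sen showed that the largest component of the Bohman-Frieze process at time $t_c-\eps$ has size $O(\eps^{-2}\log n)$. Riordan and Warnke found this size up to $O_p(\eps^{-2})$ for all bounded size rules and small $\eps$. Kang and Riordan recently obtained the limit law of the largest non-giant component of the Bohman-Frieze process for small $\eps$, assuming $\eps^4n/\log^2n\to\infty$ below $t_c$ and $\eps^6n\to\infty$ above $t_c$. In this paper we find the limit law for every bounded size rule, on both sides of $t_c$, under the optimal condition $\eps^3n\to\infty$ and without assuming that $\eps$ is small. The law has the Erd\H{o}s--R\'enyi form at all times beyond a threshold $t_\star<t_c$. We show that $t_\star=0$ for the Bohman-Frieze process, and that for some rules the Erd\H{o}s--R\'enyi form fails at small times.
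\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In an Achlioptas process, two random edges are offered at every step and a rule decides which of them is kept. A basic question is how much of the Erd\H{o}s--R\'enyi phase transition survives this dependence. We study it for the bounded size rules of Spencer and Wormald \cite{SW}, using the time scale of \cite{Sen}.

Fix $K\geq1$, let $\Omega_K=\{1,\dots,K,\omega\}$ and fix $F\subset\Omega_K^4$. The \emph{type} of a vertex is the size of its component if this is at most $K$, and is $\omega$ otherwise. Vertices of type $\omega$ and their components are called \emph{large}. Start from the empty graph on $\{1,\dots,n\}$ and give each quadruple $(v_1,v_2,v_3,v_4)$ of vertices an independent Poisson clock of rate $1/(2n^3)$. When a clock rings, add the edge $v_1v_2$ if the quadruple of types lies in $F$, and add $v_3v_4$ otherwise. We write $BSR_n(t)$ for the graph at time $t$, and $L_r(t)$ for the size of its $r$th largest component. The discrete time version $DBSR_n(t)$ is the graph after $\lfloor tn/2\rfloor$ rings. The Bohman-Frieze process \cite{BF} is the case $K=1$, $F=\{(1,1)\}\times\Omega_1^2$.

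Spencer and Wormald showed that there is a critical time $t_c$ such that, with high probability (whp), $L_1(t)=O(\log n)$ for fixed $t<t_c$ and $L_1(t)=\Theta(n)$ for fixed $t>t_c$. They also showed that the number of components of size $k$, divided by $n$, converges in probability to a function $\nu_k(t)$. Put $\eps=|t-t_c|$. The critical window is the range $\eps^3n=O(1)$, where the largest components are described by the multiplicative coalescent \cite{BBW1,BBW3}.

Below the window, Bhamidi, Budhiraja and Wang \cite{BBW1,BBW2} proved that $L_1(t)=O(\eps^{-2}\log^4n)$ whp when $\eps\geq n^{-\gamma}$ and $\gamma<1/4$. Sen \cite{Sen} improved this to $O(\eps^{-2}\log n)$, as conjectured by Kang, Perkins and Spencer \cite{KPS}. His bound holds for $\eps\geq\lambda n^{-1/3}$ in the Bohman-Frieze process, and in a rule-dependent range in general. Riordan and Warnke \cite{RW} then showed, for all bounded size rules (and more general $\ell$-vertex rules), that
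\begin{equation}\label{eqn:RW}
L_1(t)=\psi(t)^{-1}\Big(\log(\eps^3n)-\frac52\log\log(\eps^3n)+O_p(1)\Big)
\end{equation}
if $t<t_c$, $\eps^3n\to\infty$ and $\eps$ is at most a small constant $\eps_0$. Here $\psi(t)=\Theta(\eps^2)$. Just above the window they found the asymptotic size of the giant component, and showed that $L_2(t)=o_p(\eps n)$ when $\eps\to0$.

The closest work to ours is that of Kang and Riordan \cite{KR}. For the Bohman-Frieze process with $\eps\leq\eps_0$, they found the limit law of the $O_p(1)$ term in \eqref{eqn:RW} when $\eps^4n/\log^2n\to\infty$, and the corresponding law of $L_2(t)$ for $t>t_c$ when $\eps^6n\to\infty$. They point out that the right condition should be $\eps^3n\to\infty$, as for the Erd\H{o}s--R\'enyi process \cite{Bol,Luc}, and they expect their results to extend to all bounded size rules. We prove both statements (Theorem \ref{thm:main} and Corollaries \ref{cor:gumbel} and \ref{cor:discrete}). We also remove the restriction $\eps\leq\eps_0$. This reveals a limit to universality: for some rules the coefficient $5/2$ in \eqref{eqn:RW} is wrong at small times (Theorem \ref{thm:example}).

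Like \cite{Sen}, we use the random graph with immigrating vertices and attachment from \cite{BBW1,BBW2}, which extends a model of Aldous and Pittel \cite{AP}. The rates of the true process fluctuate around those of this model on the scale $n^{-1/2}$, and these fluctuations limit the ranges of $\eps$ in \cite{BBW2,Sen,KR}. Instead of coupling the two processes, we show that the true process is contiguous to the model, and that suitably stable limit laws pass from the model to the process. This step uses Le Cam's change of measure ideas and the Hellinger process (see \cite{JS}). Inside the model we compare the exploration of a component with a branching process through their likelihood ratio, a device used for epidemics by Barbour and Utev \cite{BU}. The comparison needs no monotonicity, so it works above $t_c$ as well. Finally, we analyze $\nu_k(t)$ through the characteristics of a first order PDE. Such PDEs were used for these processes in \cite{KPS,DKP,RW}.

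The results are stated in Section \ref{sec:statements}. Section \ref{sec:proofs} contains the probabilistic arguments. Section \ref{sec:densities} contains the analysis of $\nu_k(t)$ and ends with the examples.

\section{Main Results}\label{sec:statements}
Let $\hL_r(t)=L_r(t)$ for $t<t_c$ and $\hL_r(t)=L_{r+1}(t)$ for $t>t_c$. Thus $\hL_r(t)$ is the size of the $r$th largest non-giant component. For $k>K$ let $\bar\nu_k(t)=\sum_{j\geq k}\nu_j(t)$. We write $\Poi(\lambda)$ for a Poisson variable of mean $\lambda$, with $\Poi(\infty)=\infty$.

\begin{theorem}\label{thm:main}
Fix a bounded size rule, an integer $r\geq1$ and constants $0<t_0<T$. Let $t=t(n)\in[t_0,T]$ satisfy $|t-t_c|^3n\to\infty$. Then
$$\sup_{k>K}\Big|\PR\big(\hL_r(t)<k\big)-\PR\big(\Poi(n\bar\nu_k(t))<r\big)\Big|\stackrel{n\to\infty}{\longrightarrow}0.$$
\end{theorem}

The next theorem describes the Poisson parameter. For $t$ close to $t_c$, part (ii) is due to Riordan and Warnke \cite{RW}, with error term $O(1/k)$; their proof uses the branching process results of \cite{JRW}. Ours works directly with the differential equations, as asked for in \cite{KR}.

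\begin{theorem}\label{thm:densities}
For every bounded size rule the following hold.\\
(i) For each $t>0$ the limit $\psi(t)=-\lim_{k\to\infty}k^{-1}\log\nu_k(t)$ exists and is finite. It is positive if $t\neq t_c$.\\
(ii) There are $t_\star\in[0,t_c)$ and a positive analytic function $\theta$ on $(t_\star,\infty)$ such that
\begin{equation}\label{eqn:asymp}
\nu_k(t)=\theta(t)k^{-5/2}e^{-\psi(t)k}\big(1+O(k^{-1/2})\big)
\end{equation}
uniformly for $t$ in compact subsets of $(t_\star,\infty)$. The function $\psi$ is analytic on $(t_\star,\infty)$, and $\psi(t_c)=\psi'(t_c)=0<\psi''(t_c)$.\\
(iii) If $K\leq2$, and in particular for the Bohman-Frieze process, then $t_\star=0$.
\end{theorem}

It follows that $\hL_r(t)/\log n\to1/\psi(t)$ in probability for every fixed positive $t\neq t_c$. Beyond $t_\star$ the limit law is explicit.

\begin{corollary}\label{cor:gumbel}
In the setting of Theorem \ref{thm:main}, suppose that $t_0>t_\star$. Write $\psi=\psi(t)$ and
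$$\ell_n=\log(\psi^{3/2}n)-\frac52\log\log(\psi^{3/2}n)+\log\frac{\theta(t)\psi}{1-e^{-\psi}}.$$
Then
$$\sup_{k>K}\Big|\PR\big(\hL_r(t)<k\big)-\PR\big(\Poi(e^{\ell_n-\psi k})<r\big)\Big|\stackrel{n\to\infty}{\longrightarrow}0.$$
In particular, if $t\to t_c$, then $\PR(\psi\hL_1(t)-\ell_n\leq x)\to\exp(-e^{-x})$ for every real $x$.
\end{corollary}

\begin{corollary}\label{cor:discrete}
Theorem \ref{thm:main} and Corollary \ref{cor:gumbel} also hold for $DBSR_n(t)$.
\end{corollary}

The assumption $t_0>t_\star$ cannot be dropped from Corollary \ref{cor:gumbel}.

\begin{theorem}\label{thm:example}
There is a rule with $K=18$ such that, for every sufficiently small fixed $t>0$, we have $\sum_kk^3\nu_k(t)e^{\psi(t)k}<\infty$ and
$$\PR\Big(L_1(t)\leq\psi(t)^{-1}(\log n-3\log\log n)\Big)\stackrel{n\to\infty}{\longrightarrow}1.$$
\end{theorem}

\begin{remark}
The condition $|t-t_c|^3n\to\infty$ excludes only the critical window, where the limit law is different. For $t\leq t_\star$, Theorem \ref{thm:main} gives the law in terms of $\nu_k(t)$, but we do not determine the correction to the exponential decay of $\nu_k(t)$ there.

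The proofs apply unchanged if quadruples with $v_1=v_2$ or $v_3=v_4$ are forbidden, as in the Bohman-Frieze process of \cite{Sen,KR}. This only replaces some factors $\bar X_j$ in the rates below by $(\bar X_j-1/n)_+$.
\end{remark}

\section{Proofs for the largest components}\label{sec:proofs}
The letters $c$ and $C$ without subscripts denote positive constants that do not depend on $n$ and may change from line to line. All times lie in a fixed bounded interval $[0,T']$. This section uses Theorem \ref{thm:densities} and Lemma \ref{lem:estimates}, which are proved in Section \ref{sec:densities}.

\subsection{Connection between bounded size rules and an inhomogeneous random graph}\label{sec:connection}
Let $X_j(s)$ be the number of vertices of type $j$ at time $s$, and let $\bar X=X/n$. Two distinct vertices of types $i$ and $j$ are joined at rate $g_{ij}(\bar X)/n$, where
$$g_{ij}(x)=\frac12\sum_{k,l\in\Omega_K}\big(\I_F(i,j,k,l)+\I_F(j,i,k,l)+\I_{F^c}(k,l,i,j)+\I_{F^c}(k,l,j,i)\big)x_kx_l.$$
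For a probability vector $x$ we have $x_ix_j/2\leq g_{ij}(x)\leq2$; the lower bound comes from $(k,l)=(i,j)$.

We ignore loops and edges inside small components. Every other new edge belongs to a \emph{channel} $\alpha=\{i,j\}$, the unordered pair of types of its endpoints, and changes $X$ by a fixed vector $\Delta_\alpha$. Put $\beta_\alpha(x)=x_ix_jg_{ij}(x)/(1+\I\{i=j\})$. The fluid limit $x(s)$ of $\bar X(s)$ solves
$$x'=\sum_\alpha\beta_\alpha(x)\Delta_\alpha,\qquad x(0)=(1,0,\dots,0).$$
It is analytic on $[0,\infty)$, and all its coordinates are positive for $s>0$ \cite{SW}.

Label the large vertices in the order in which they become large. The \emph{record} of the process lists the time and channel of each edge, together with the labels of its large endpoints. It determines $X$ and all component sizes. Given the past and the channel, the labels are uniformly distributed. Define $W_\alpha$ and polynomials $P_\alpha$ by
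$$(W_\alpha,P_\alpha(x))=\begin{cases}(n,\ \beta_\alpha(x)),&\alpha=\{i,j\},\ i,j\leq K,\\ (X_\omega,\ x_jg_{j\omega}(x)),&\alpha=\{j,\omega\},\ j\leq K,\\ (X_\omega(X_\omega-1)/(2n),\ g_{\omega\omega}(x)),&\alpha=\{\omega,\omega\}.\end{cases}$$
Under the true law $\PR$, channel $\alpha$ has intensity $\lambda_\alpha=W_\alpha P_\alpha(\bar X)$, except that for $\alpha=\{i,i\}$ with $i\leq K$ one factor $\bar X_i$ is replaced by $(\bar X_i-i/n)_+$.

For a bounded function $h=(h_\alpha(s))$, let $\Q^h$ be the law of the record with intensities
$$\lambda^h_\alpha(s)=W_\alpha P_\alpha(x(s))\big(1+n^{-1/2}h_\alpha(s)\big)$$
and uniform labels. Write $\Q=\Q^0$. Under $\Q^h$ we still define $X$ by adding up the vectors $\Delta_\alpha$. Its first $K$ coordinates may become negative, but they do not affect the intensities.

\begin{proposition}\label{prop:transfer}
Let $E_n$ be events determined by the record on $[0,T']$.\\
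(i) If $\Q(E_n)\to0$, then $\PR(E_n)\to0$.\\
(ii) If $\Q^h(E_n)\to\pi$ for every bounded continuous $h$, with the same $\pi$, then $\PR(E_n)\to\pi$.
\end{proposition}

The proof is given in Section \ref{sec:transfer}. We now describe the large components under $\Q$. For $K<k\leq2K$ and $j\leq K$ let
\begin{equation}\label{eqn:rates}
a_k=\sum_{\substack{i\leq l\leq K\\ i+l=k}}\beta_{\{i,l\}}(x(\cdot)),\qquad b=g_{\omega\omega}(x(\cdot)),\qquad c_j=x_jg_{j\omega}(x(\cdot)),
\end{equation}
and put $a_k=0$ for $k>2K$. Components of size $k$ immigrate at rate $na_k(s)$, each vertex has $j$ new vertices attached to it at rate $c_j(s)$, and each pair of vertices is joined at rate $b(s)/n$. This is the model $IA_n(a,b,c)$ of \cite{BBW1,BBW2}. A superscript $\eta$ will indicate that the rate of each channel $\alpha$ has been multiplied by $1+\eta h_\alpha$. Thus $\Q^h$ gives $IA_n(a^\eta,b^\eta,c^\eta)$ with $\eta=n^{-1/2}$.

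For any continuous rates $(a,b,c)$, the law of large numbers for density dependent Markov chains \cite[Chapter 11]{EK} applies to $IA_n(a,b,c)$. The number of vertices and the number of components of size $k>K$, divided by $n$, converge to the solutions of
\begin{equation}\label{eqn:ODE}
\begin{split}
m'&=\sum_kka_k+m\sum_jjc_j,\\
\nu_k'&=a_k+\sum_jc_j\rho_{k-j}+\frac b2\sum_{i+j=k}\rho_i\rho_j-\Big(\sum_jc_j+bm\Big)\rho_k
\end{split}
\end{equation}
with zero initial values. Here $\rho_k=k\nu_k$ for $k>K$ and $\rho_k=0$ otherwise. In particular $\sum_k\rho_k\leq m$. For the rates \eqref{eqn:rates} we have $m=x_\omega$, and the $\nu_k$ are the densities of Section \ref{sec:intro}, since $BSR_n$ has the same fluid limit.

Fix a time $s$. A \emph{cluster} is an immigrant together with the vertices attached to it, directly or indirectly. We identify it with the function $w$ on $[0,s]$ that gives its size, with $w=0$ before its arrival. The clusters form a Poisson process of intensity $n\mu$ for a finite measure $\mu$. Given the clusters, two of them are joined independently with probability $1-e^{-\kappa(w,w')/n}$, where
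$$\kappa(w,w')=\int_0^sb(u)w(u)w'(u)\,du\leq C\phi(w)\phi(w'),\qquad\phi(w)=w(s).$$
We have $\int\phi\,d\mu=m(s)$. Also $\int\phi^3d\mu\leq C$, because a cluster is a linear birth process with bounded rates and jumps. The size $|\cC|$ of a component is the sum of $\phi$ over its clusters.

For a function $0\leq f\leq1$, let $\E_f$ refer to the same graph with intensity $nf\mu$. Let $\PR_w$ and $\E_w$ refer to the branching process $\cT$ started from $w$ in which the children of $w'$ form a Poisson process of intensity $\kappa(w',y)\mu(dy)$. Let $|\cT|$ be the sum of $\phi$ over $\cT$, and put
$$\chi_k(s)=\int\phi(w)\,\E_w\min(|\cT|,k)\,\mu(dw).$$
For a set $I$ of integers greater than $K$, let $N_I$ be the number of components with size in $I$.

\begin{lemma}\label{lem:compare}
(i) We have $\rho_j(s)=\int\phi(w)\PR_w(|\cT|=j)\mu(dw)$. For every nondecreasing $u\geq0$,
$$\E_1\sum_{\cC}|\cC|u(|\cC|)\leq n\int\phi(w)\E_wu(|\cT|)\mu(dw).$$
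(ii) Suppose that $\max I\leq k$ and $1-f\leq C_0k\phi/n$. Put $\lambda_I=n\sum_{j\in I}\nu_j(s)$. Then
\begin{equation}\label{eqn:compare}
|\E_fN_I-\lambda_I|^2\leq C\lambda_I\,\frac{k^2\chi_k(s)}{n\min I}\,e^{Ck^3/n^2}.
\end{equation}
The constant $C$ depends only on $C_0$, $K$, $T'$, an upper bound for the rates and a positive lower bound for $m(s)$.
\end{lemma}
\begin{proof}
Until the last paragraph, define $\rho_j=j\nu_j$ by the formula in (i). Let $\cC(w)$ be the component of an extra cluster $w$ added to the graph. By the Mecke formula \cite{LP},
\begin{equation}\label{eqn:mecke}
\E_f\sum_\cC|\cC|u(|\cC|)=n\int\phi(w)f(w)\,\E u(|\cC(w)|)\,\mu(dw).
\end{equation}
Explore $\cC(w)$ in breadth first order $w_1=w,w_2,\dots$. Given the past, the new neighbours of $w_i$ form a Poisson process of intensity $\gamma_i(y)\kappa(w_i,y)\mu(dy)$, where
$$\gamma_i(y)=f(y)\exp\Big(-\frac1n\sum_{l<i}\kappa(w_l,y)\Big)\frac{1-e^{-\kappa(w_i,y)/n}}{\kappa(w_i,y)/n}\leq1.$$
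So the exploration is a thinning of $\cT$, which gives the inequality in (i).

For (ii), stop exploring once the total size of the discovered clusters exceeds $k$. In every step that is performed, $1-\gamma_i\leq Ck\phi/n$, and hence
$$v_i:=\int(1-\gamma_i(y))^2\kappa(w_i,y)\mu(dy)\leq C\phi(w_i)k^2/n^2.$$
The likelihood ratio of the stopped exploration with respect to that of $\cT$ is
$$R=\prod_i\Big[\exp\Big(\int(1-\gamma_i(y))\kappa(w_i,y)\mu(dy)\Big)\prod_{y\text{ child of }w_i}\gamma_i(y)\Big].$$
Since $2(1-\gamma)=(1-\gamma^2)+(1-\gamma)^2$, we have $R^2=\tilde R\exp(\sum_iv_i)$, where $\tilde R$ is the likelihood ratio of the exploration with $\gamma_i^2$ in place of $\gamma_i$. That exploration is also a thinning of $\cT$, and in this coupling $\sum_i\phi(w_i)\leq\min(|\cT|,k)$. Therefore
$$\E_w(R-1)^2\leq\E_w\exp\Big(\frac{Ck^2}{n^2}\min(|\cT|,k)\Big)-1\leq\frac{Ck^2}{n^2}e^{Ck^3/n^2}\E_w\min(|\cT|,k).$$
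As $\int\phi(1-f)^2d\mu\leq Ck^2/n^2$ and $\chi_k\geq m(s)$, it follows that
$$\int\phi(w)\E_w(f(w)R-1)^2\mu(dw)\leq\frac{Ck^2}{n^2}e^{Ck^3/n^2}\chi_k.$$
Take $u(j)=\I\{j\in I\}/j$ in \eqref{eqn:mecke}. Then
$$\E_fN_I-\lambda_I=n\int\phi(w)\E_w\big[(f(w)R-1)u(|\cT|)\big]\mu(dw).$$
Since $\sum_j\rho_ju(j)^2\leq\lambda_I/(n\min I)$, the Cauchy-Schwarz inequality gives \eqref{eqn:compare}.

Finally, fix the rates, take $f=1$ and $I=\{j\}$, and let $n\to\infty$. By \eqref{eqn:compare}, $\E_1N_{\{j\}}/n$ converges to the $\nu_j$ used in this proof. It also converges to the solution of \eqref{eqn:ODE}, by the law of large numbers and the bound $\E X_\omega^2\leq Cn^2$. So the two definitions agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
Passing to a subsequence, we assume that $t(n)$ converges. Put
$$\Lambda=\eps^3n,\qquad k_0=\max(K+1,\lceil\eps^{-2}\rceil),\qquad\bk=\lceil C_1\eps^{-2}\log\Lambda\rceil,$$
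$$t^\pm=t\pm n^{-2/5},\qquad\mathcal I=\{s\geq t/2:\ |s-t|\leq\eps/2\},$$
where $C_1$ is a large constant. Note that $[t^-,t^+]\subset\mathcal I$ for large $n$.

\begin{lemma}\label{lem:estimates}
Fix a bounded continuous $h$ and let $\eta=n^{-1/2}$. The following hold for large $n$, with $c$ and $C$ independent of $C_1$.\\
(a) $\frac nk\sum_{j\geq k}\rho_j(s)\leq C\Lambda e^{-c\eps^2k}$ for $k\geq k_0$ and $s\in\mathcal I$.\\
(b) $\chi_k^\eta(s)\leq C\eps k$ for $k\geq k_0$ and $s\in\mathcal I$.\\
(c) $\nu_k^\eta(s)=(1+o(1))\nu_k(t)$ uniformly for $k_0\leq k\leq\bk$ and $s\in[t^-,t^+]$.\\
(d) $n\bar\nu_{k_0}(t)\to\infty$, and $\sum_j\rho_j(s)=m(s)$ for $s<t_c$.
\end{lemma}
The proof is given in Section \ref{sec:estimates}. Let $N(s,k)$ be the number of components at time $s$ with size in $[k,\bk)$.

\begin{lemma}\label{lem:poisson}
Let $s=s(n)\in[t^-,t^+]$ and $k=k(n)\geq k_0$, and suppose that $n\bar\nu_k(t)\to\lambda\in[0,\infty]$. Then $N(s,k)$ converges in distribution to $\Poi(\lambda)$ under $\PR$.
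\end{lemma}
\begin{proof}
By Proposition \ref{prop:transfer} it suffices to prove this under $\Q^h$, for each bounded continuous $h$. Take $I=[k,\bk)$ and use the rates $(a^\eta,b^\eta,c^\eta)$. For large $C_1$, part (a) of Lemma \ref{lem:estimates} gives $n\bar\nu_{\bk}(t)\to0$, so (c) gives $\lambda_I\to\lambda$. By (b),
$$\frac{\bk^2\chi^\eta_{\bk}(s)}{nk_0}\leq\frac{C\eps^3\bk^3}{n}=O\Big(\frac{\log^3\Lambda}{\Lambda}\Big),\qquad\text{and}\qquad\frac{\bk^3}{n^2}=O\Big(\frac{\log^3\Lambda}{\Lambda^2}\Big).$$
Hence, for every fixed $C_0$, \eqref{eqn:compare} gives
\begin{equation}\label{eqn:firstmoment}
\E_fN_I=\lambda_I+o(\sqrt{\lambda_I})\quad\text{uniformly over all $f$ with }1-f\leq C_0\bk\phi/n.
\end{equation}
Once a component $\cC$ has been explored, the remaining clusters form a graph of the same kind, with $f$ replaced by $f_\cC=f\exp(-\sum_{w\in\cC}\kappa(w,\cdot)/n)$. So by the Mecke formula the factorial moments satisfy
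$$\E_f(N_I)_q=\E_f\sum_{\cC:\,|\cC|\in I}\E_{f_\cC}(N_I)_{q-1}.$$
Here $1-f_\cC\leq1-f+C\bk\phi/n$. Induction on $q$ and \eqref{eqn:firstmoment} give $\E_1(N_I)_q=(\lambda_I+o(\sqrt{\lambda_I}))^q$ for each fixed $q$. The method of moments completes the proof if $\lambda<\infty$, and Chebyshev's inequality does so if $\lambda=\infty$.
\end{proof}

It remains to control the components of size at least $\bk$. We first show that components grow slowly. Let $\cC_s(v)$ be the component of $v$ in $BSR_n(s)$, and put
$$S(s)=\frac1n\sum_v\min(|\cC_s(v)|,4\bk),\qquad\bar S=\eps\bk\log\Lambda,\qquad\delta=\frac{\eps}{\log^3\Lambda}.$$
Small components contribute at most $K$ to $S$. Under $\Q$, the contribution of the large ones at time $t+\eps/2$ has mean at most $\chi_{4\bk}(t+\eps/2)\leq C\eps\bk$, by Lemmas \ref{lem:compare} and \ref{lem:estimates}. Since $S$ is nondecreasing, Markov's inequality and Proposition \ref{prop:transfer} give
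\begin{equation}\label{eqn:S}
\PR\big(S(s)\leq\bar S\text{ for all }s\leq t+\eps/2\big)\to1.
\end{equation}

\begin{lemma}\label{lem:slow}
Let $\sigma\leq t^+$ be a stopping time and $v$ a vertex chosen using the history up to $\sigma$. Then
$$\PR\Big(|\cC_\sigma(v)|\leq2\bk,\ |\cC_{\sigma+\delta}(v)|>\tfrac32|\cC_\sigma(v)|\Big)\to0.$$
\end{lemma}
\begin{proof}
Every pair of vertices is joined at rate at most $2/n$. So the nondecreasing process $U(s)=\min(|\cC_s(v)|,4\bk)$, $s\geq\sigma$, has drift at most $2U(s)S(s)$. If we stop it when $S$ exceeds $\bar S$, the mean of $U(\sigma+\delta)/U(\sigma)-1$ is at most $e^{2\delta\bar S}-1=O(1/\log\Lambda)$. Now use Markov's inequality and \eqref{eqn:S}.
\end{proof}

The next lemma uses the idea, due to Bollob\'as \cite{Bol}, of a gap in the component sizes.

\begin{lemma}\label{lem:giant}
If $t<t_c$, then whp $BSR_n(t^+)$ has no component of size at least $\bk$. If $t>t_c$, then there is a constant $\gamma>0$ such that whp, for all $s\in[t^-,t^+]$, $BSR_n(s)$ has exactly one component of size at least $\bk$, and its size exceeds $\gamma\eps n$.
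\end{lemma}
\begin{proof}
Let $t<t_c$. By Lemma \ref{lem:compare}(i) and Lemma \ref{lem:estimates}(d), $|\cT|$ is almost surely finite at time $t^+$. So the expected number of components of size at least $\bk$ under $\Q$ is at most $(n/\bk)\sum_{j\geq\bk}\rho_j(t^+)$. This tends to zero by Lemma \ref{lem:estimates}(a), and Proposition \ref{prop:transfer} applies.

Now let $t>t_c$ and $s\in\mathcal I$. For $\bk\leq k\leq\gamma\eps n$, apply \eqref{eqn:compare} with $f=1$ and $I=[k,2k]$. Using parts (a) and (b) of Lemma \ref{lem:estimates}, we get
$$\E_1N_I\leq C\Lambda e^{-c\eps^2k}+\Big(C\Lambda e^{-c\eps^2k}\cdot\Lambda e^{C\gamma^2\eps^2k}\Big)^{1/2}\leq C\Lambda e^{-c\eps^2k/4}$$
if $\gamma$ is small. Sum this over $k=\bk,2\bk,4\bk,\dots$. For large $C_1$, the $\Q$-probability of a component with size in $[\bk,\gamma\eps n]$ at time $s$ is $O(1/\Lambda)$. There are $O(\log^3\Lambda)$ times $s_i=t-\eps/2+i\delta$ in $\mathcal I$. By Proposition \ref{prop:transfer}, whp under $\PR$ there is no such component at any of them.

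Let $\sigma$ be the first time from $s_0$ on at which some component has size in $[\bk,2\bk]$. By Lemma \ref{lem:slow}, outside an event of probability $o(1)$, $\sigma\leq t^+$ implies that this component has size in $[\bk,3\bk]$ at the next time $s_i$. Since $3\bk<\gamma\eps n$, we conclude that $\sigma>t^+$ whp. Merging two components smaller than $\bk$ gives one smaller than $2\bk$. So whp every component of size at least $\bk$ during $[s_0,t^+]$ contains a component of $BSR_n(s_0)$ of size greater than $\gamma\eps n$.

By \eqref{eqn:S}, whp $BSR_n(s_0)$ has at most $\bar S/(\gamma\eps\bk)=O(\log\Lambda)$ components of this size. Whp $\bar X_\omega\geq c$ from time $t_c$ on, and then $g_{\omega\omega}(\bar X)\geq c^2/2$. On this event any two of these components are joined at rate at least $c\eps^2n$. Since $t^--s_0\geq\eps/4$ and $e^{-c\Lambda}\log^2\Lambda\to0$, whp they have all merged by time $t^-$.

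For existence, let $\eps'=\eps/\log\Lambda$, so that $\eps'\to0$ and $\eps'^3n\to\infty$. Apply Lemmas \ref{lem:poisson} and \ref{lem:estimates}(d) at time $t_c-\eps'$. Whp there is already a component of size at least $\eps^{-2}\log^2\Lambda>\bk$ at that time.
\end{proof}

To finish the proof of Theorem \ref{thm:main}, it suffices to consider a sequence $k=k(n)$ with $n\bar\nu_k(t)\to\lambda\in[0,\infty]$. Both probabilities in the theorem are nondecreasing in $k$, so by Lemma \ref{lem:estimates}(d) we may assume that $k\geq k_0$. By Lemma \ref{lem:giant}, whp
\begin{equation}\label{eqn:equiv}
\hL_r(s)<k\iff N(s,k)<r\qquad\text{for all }s\in[t^-,t^+].
\end{equation}
The theorem now follows from Lemma \ref{lem:poisson}.\qed

\subsection{Proof of Proposition \ref{prop:transfer}}\label{sec:transfer}
Let $N_\alpha(s)$ count the events in channel $\alpha$, and put $\xi_n(s)=\sqrt n(\bar X(s)-x(s))$. We also use the notation $\Q^h$ for bounded predictable $h$. On records that are impossible under $\PR$ we set $\lambda_\alpha=0$.

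\emph{Step 1: a bound on total variation.} Let $P$ and $P'$ be two of the laws above, with intensities $\lambda_\alpha$ and $\lambda'_\alpha$. Their Hellinger process is
$$H(s)=\frac12\sum_\alpha\int_0^s\big(\sqrt{\lambda_\alpha}-\sqrt{\lambda'_\alpha}\big)^2du.$$
For every $\vartheta>0$,
\begin{equation}\label{eqn:TV}
d_{TV}(P,P')\leq2\sqrt{2\vartheta}+P(H(T')\geq\vartheta).
\end{equation}
Bounds of this kind are standard \cite[Chapter V]{JS}, and here is a proof. Let $\tilde P$ have intensities $\tilde\lambda_\alpha$, equal to $\lambda'_\alpha$ until $H$ reaches $\vartheta$ and to $\lambda_\alpha$ afterwards. The likelihood formula for point processes gives
$$\sqrt{dP\,d\tilde P}=e^{-\min(H(T'),\vartheta)}\,dP'',$$
where $P''$ is the law with intensities $(\lambda_\alpha\tilde\lambda_\alpha)^{1/2}$. Hence $d_{TV}(P,\tilde P)\leq(1-e^{-2\vartheta})^{1/2}\leq\sqrt{2\vartheta}$. Also $d_{TV}(\tilde P,P')\leq\tilde P(H(T')\geq\vartheta)$, and \eqref{eqn:TV} follows.

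\emph{Step 2: small times.} Most rates vanish at time $0$, so we need an estimate that does not degenerate there. Work under $\PR$ and put $D(s)=1+\sum_j(\sqrt{X_j(s)}-\sqrt{nx_j(s)})^2$. We claim that
\begin{equation}\label{eqn:D}
\sup_{s\leq T'}\E D(s)\leq C.
\end{equation}
If $P$ is a polynomial with nonnegative coefficients, then $\sqrt{P(x)}$ is a Lipschitz function of $(\sqrt{x_j})_j$ on the unit cube. Also $(\sqrt u-\sqrt{(u-i)_+})^2\leq i$. Writing $\bar\lambda_\alpha=n\beta_\alpha(x(s))$, we deduce that
\begin{equation}\label{eqn:Lip}
\big(\sqrt{\lambda_\alpha}-\sqrt{\bar\lambda_\alpha}\big)^2+\big(\sqrt{\lambda_\alpha}-\sqrt{\lambda^0_\alpha}\big)^2\leq CD.
\end{equation}
Put $\cE=\sum_\alpha\int_0^s(\sqrt{\lambda_\alpha}-\sqrt{\bar\lambda_\alpha})^2du$. Fix $j$ and $s>0$, and let $v=nx_j(s)$.

A channel that decreases $X_j$ has $\beta_\alpha\leq2x_j$. So $x_j'\geq\sum\beta_\alpha-Cx_j$, where the sum is over the channels that increase $X_j$. It follows that $x_j(u)\leq Cx_j(s)$ for $u\leq s$, and that $\int_0^s\bar\lambda_\alpha\leq Cv$ for every channel that changes $X_j$. Now $X_j(s)-v$ is a linear combination, over these channels, of the terms $N_\alpha(s)-\int_0^s\lambda_\alpha$ and $\int_0^s(\lambda_\alpha-\bar\lambda_\alpha)$. By Cauchy-Schwarz,
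$$\Big|\int_0^s(\lambda_\alpha-\bar\lambda_\alpha)\Big|\leq\cE+C\sqrt{v\cE}.$$
The martingale term has second moment $\E\int_0^s\lambda_\alpha\leq C(v+\E\cE)$, and its first absolute moment is at most twice this.

Let $\Upsilon(d)=\min(|d|,d^2/v)$. Then $\Upsilon(d+d')\leq4\Upsilon(d)+4\Upsilon(d')$ and $(\sqrt{X_j}-\sqrt v)^2\leq\Upsilon(X_j-v)$. Use the second moment of the martingale if $v\geq1$, and the first if $v<1$. In both cases $\E\Upsilon(X_j(s)-v)\leq C(1+\E\cE)$. By \eqref{eqn:Lip}, $\E D(s)\leq C+C\int_0^s\E D(u)du$, and Gronwall's inequality gives \eqref{eqn:D}.

\emph{Step 3: approximation of $\PR$.} Choose times $0<s_0<\dots<s_q=T'$ and a level $M_0$. Define a predictable $\hat h$ by $\hat h=0$ on $[0,s_0]$ and
$$\hat h_\alpha(s)=f_{\alpha,i}(\xi_n(s_i))\quad\text{for }s\in(s_i,s_{i+1}],$$
where $f_{\alpha,i}(\xi)$ is $\nabla\log P_\alpha(x(s_i))\cdot\xi$ truncated to $[-M_0,M_0]$. We claim that $\limsup_nd_{TV}(\PR,\Q^{\hat h})$ can be made arbitrarily small.

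Let $H$ be the Hellinger process of this pair. By \eqref{eqn:D} and \eqref{eqn:Lip}, $\E H(s_0)\leq Cs_0$. Since $\lambda_\alpha=n\beta_\alpha(\bar X)+O(1)$, under $\PR$ the processes $\xi_n$ are tight with continuous limits \cite[Chapter 11]{EK}. On $[s_0,T']$ the functions $P_\alpha(x(s))$ are bounded away from zero, and $\lambda^0_\alpha\leq Cn$. A Taylor expansion therefore gives
$$H(T')-H(s_0)\leq C\sum_\alpha\int_{s_0}^{T'}\big(\nabla\log P_\alpha(x(s))\cdot\xi_n(s)-\hat h_\alpha(s)\big)^2ds+o_p(1).$$
Choose first $\vartheta$ small, then $s_0$ small, and then $M_0$ large and the partition fine. The claim follows from \eqref{eqn:TV}. Thus it suffices to prove the proposition with $\Q^{\hat h}$ in place of $\PR$, for each fixed choice of the parameters.

\emph{Step 4: asymptotic independence.} Work under $\Q$. For a bounded piecewise continuous deterministic $h$, put
$$\cM_n(h)=n^{-1/2}\sum_\alpha\int_0^{T'}h_\alpha\,(dN_\alpha-\lambda^0_\alpha ds),\qquad\|h\|^2=\sum_\alpha\int_0^{T'}h_\alpha^2\beta_\alpha(x(s))\,ds.$$
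We have $\lambda^0_\alpha/n\to\beta_\alpha(x)$ uniformly in probability. By the martingale central limit theorem, the $\cM_n(h)$ converge jointly to centred Gaussian variables $\cM(h)$, linear in $h$, with variance $\|h\|^2$. Expanding the likelihood formula gives
\begin{equation}\label{eqn:LAN}
d\Q^h/d\Q=\exp\big(\cM_n(h)-\|h\|^2/2+o_p(1)\big).
\end{equation}
Under $\Q$ the process $\xi_n$ solves a linear equation:
$$\xi_n(s)=\int_0^s\xi_{n,\omega}(u)\sum_jc_j(u)\Delta_{\{j,\omega\}}\,du+n^{-1/2}\sum_\alpha\Delta_\alpha\Big(N_\alpha(s)-\int_0^s\lambda^0_\alpha\Big).$$
By variation of constants, each coordinate of $\xi_n(s_i)$ equals $\cM_n(h)$ for some $h$ supported on $[0,s_i]$.

Let $h^{\alpha,i}$ be the indicator of channel $\alpha$ and the interval $(s_i,s_{i+1}]$. Let $\mathbf G_n$ be the vector of all $\xi_n(s_i)$ and all $\cM_n(h^{\alpha,i})$, and let $\mathbf G$ be its Gaussian limit. As in \eqref{eqn:LAN}, $d\Q^{\hat h}/d\Q=\exp(\Psi(\mathbf G_n)+o_p(1))$, where $\Psi$ is the continuous function given by
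$$\Psi(\mathbf G_n)=\sum_{\alpha,i}\Big(f_{\alpha,i}(\xi_n(s_i))\cM_n(h^{\alpha,i})-\tfrac12f_{\alpha,i}(\xi_n(s_i))^2\|h^{\alpha,i}\|^2\Big).$$
In the limit, variables belonging to disjoint time intervals or to different channels are independent. Successive conditioning gives $\E e^{\Psi(\mathbf G)}=1$. Nonnegative variables of mean one whose limit in distribution has mean one are uniformly integrable. So both $d\Q^h/d\Q$ and $d\Q^{\hat h}/d\Q$ are uniformly integrable, and (i) follows.

For (ii), the hypothesis extends to piecewise continuous $h$, by \eqref{eqn:TV} and approximation in $L^2$. Pass to a subsequence along which $(\I_{E_n},\mathbf G_n)$ converges in distribution to some $(Y,\mathbf G)$. For every vector $u$ we have $u\cdot\mathbf G_n=\cM_n(h)$ for some $h$. So \eqref{eqn:LAN} gives $\E[Ye^{u\cdot\mathbf G}]=\pi\E e^{u\cdot\mathbf G}$. By uniqueness of Laplace transforms, $\E[Y|\mathbf G]=\pi$. Hence $\Q^{\hat h}(E_n)\to\E[Ye^{\Psi(\mathbf G)}]=\pi$.\qed

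\subsection{Proofs of Corollaries \ref{cor:gumbel} and \ref{cor:discrete}}
If $t_0>t_\star$, then $\psi=\Theta(\eps^2)$ by Theorem \ref{thm:densities}, so $\psi^{3/2}n\to\infty$. If $\psi k-\ell_n=O(1)$, then $\psi k\to\infty$, and \eqref{eqn:asymp} gives
$$n\bar\nu_k(t)\sim\frac{n\theta(t)}{1-e^{-\psi}}k^{-5/2}e^{-\psi k}\sim e^{\ell_n-\psi k}.$$
The other values of $k$ are handled by monotonicity. This proves Corollary \ref{cor:gumbel}.

For Corollary \ref{cor:discrete}, we have $DBSR_n(t)=BSR_n(\sigma)$, where $\sigma$ is the time of ring number $\lfloor tn/2\rfloor$. Whp $\sigma\in[t^-,t^+]$, and we truncate $\sigma$ to this interval. Note that $t^+-t^-\leq\delta$ for large $n$. Let $k$ and $\lambda$ be as at the end of Section \ref{sec:proofmain}.

Apply Lemma \ref{lem:slow} to $r$ of the components counted by $N(t^-,k)$, or to all of them if there are fewer. Whp none of them grows by a factor greater than $3/2$ before time $\sigma$. They therefore remain distinct, and by Lemma \ref{lem:giant} they remain smaller than $\bk$. The same argument applies from $\sigma$ to $t^+$. Thus whp
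$$\min(N(t^-,k),r)\leq\min(N(\sigma,k),r)\leq\min(N(t^+,k),r).$$
By Lemma \ref{lem:poisson}, both outer terms converge in distribution to $\min(\Poi(\lambda),r)$. So does the middle term, and \eqref{eqn:equiv} completes the proof.\qed

\section{Proofs for the limiting densities}\label{sec:densities}
\subsection{The characteristic curves}
Here the rates are $(a^\eta,b^\eta,c^\eta)$, for a fixed bounded continuous $h$ on $[0,\infty)$ and small $|\eta|$. We omit the superscript. The rates $a_{K+1},\dots,a_{2K}$, $b$ and $c_1,\dots,c_K$ are bounded, continuous and positive on $(0,\infty)$. By \eqref{eqn:ODE}, $\nu_k(s)>0$ for all $k>K$ and $s>0$. Put
$$p(s,z)=\sum_{k>K}\rho_k(s)e^{kz},\qquad A(s,z)=\sum_kka_k(s)e^{kz},\qquad B(s,z)=\sum_jc_j(s)(e^{jz}-1).$$
Wherever the series for $p$ converges locally uniformly, and in particular for $\Re z<0$, \eqref{eqn:ODE} gives
\begin{equation}\label{eqn:PDE}
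p_s=A+B_zp+Vp_z,\qquad V=B+b(p-m).
\end{equation}
Dots denote derivatives in $s$. Along a solution of $\dot\zeta=-V(s,\zeta)$, the functions $u_q(s)=\partial_z^qp(s,\zeta(s))$ satisfy $\dot u_0=A+B_zu_0$ and
\begin{equation}\label{eqn:riccati}
\begin{split}
\dot u_1&=A_z+B_{zz}u_0+2B_zu_1+bu_1^2,\\
\dot u_2&=A_{zz}+B_{zzz}u_0+3B_{zz}u_1+3(B_z+bu_1)u_2.
\end{split}
\end{equation}

For real $y$, define $Z(s,y)$ and $\Pi(s,y)$ by
\begin{equation}\label{eqn:char}
\dot Z=-B(s,Z)-b(\Pi-m),\qquad\dot\Pi=A(s,Z)+B_z(s,Z)\Pi,\qquad(Z,\Pi)|_{s=0}=(y,0).
\end{equation}
On bounded time intervals we have $\Pi\geq0$, hence $Z\leq y+C$, hence $\Pi$ is bounded, and hence so is $Z$. So the solution exists for all $s$, and it is analytic in $y$. Note that $Z(s,0)=0$ and $\Pi(s,0)=m(s)$. The derivatives $J=Z_y$ and $\Sigma=\Pi_y$ solve
$$\dot J=-B_zJ-b\Sigma,\qquad\dot\Sigma=(A_z+B_{zz}\Pi)J+B_z\Sigma,\qquad(J,\Sigma)|_{s=0}=(1,0).$$
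Let $\tau(y)\in(0,\infty]$ be the first zero of $J(\cdot,y)$.

\begin{lemma}\label{lem:char}
(i) The function $\tau$ is finite exactly on an open interval that contains $[0,\infty)$. There it is $C^1$ with $\tau'<0$, and it tends to infinity at the left end. At the point $(\tau(y),y)$ we have $\Sigma>0$ and $J_y<0$.\\
(ii) If $s<\tau(y)$, then the series $p(s,\cdot)$ converges in a neighbourhood of $Z(s,y)$. At this point $p=\Pi(s,y)$ and $p_z=\Sigma(s,y)/J(s,y)$.
\end{lemma}
\begin{proof}
We have $\Sigma>0$ on $(0,\tau]$, so $\dot J=-b\Sigma<0$ at $\tau$. Differentiation shows that $\mathcal W=\Sigma_yJ-\Sigma J_y$ satisfies
$$\dot{\mathcal W}=(A_{zz}+B_{zzz}\Pi)J^3+3B_{zz}\Sigma J^2,\qquad\mathcal W(0)=0.$$
Thus $\mathcal W>0$ at $\tau$, which means that $J_y<0$ there. By the implicit function theorem, the set $\{\tau<\infty\}$ is open and $\tau'=-J_y/\dot J<0$ on it. Each set $\{\tau\leq s\}$ is closed, so no component of $\{\tau<\infty\}$ has a finite right end, and $\tau\to\infty$ at a finite left end. As $y\to-\infty$ we have $J\to1$ locally uniformly in $s$, so $\tau\to\infty$ in this case too.

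Before time $\tau$, the ratio $u=\Sigma/J$ is positive and satisfies $\dot u\geq bu^2$. Since $g_{\omega\omega}(x)\geq x_\omega^2/2$ and $x_\omega$ is increasing, $\int^\infty b=\infty$. Hence $\tau(0)<\infty$, which completes (i).

For (ii), first let $y$ be very negative. The solution of $\dot\zeta=-V$ with $\zeta(0)=y$ stays negative up to time $s$, and $(\zeta,u_0)$ solves \eqref{eqn:char}. So $p(s,Z(s,y))=\Pi(s,y)$ for such $y$. On the interval $\{y:\tau(y)>s\}$, the map $Z(s,\cdot)$ is analytic with positive derivative. Hence $p(s,\cdot)$ continues analytically along the real axis to the image of this interval. Its coefficients are nonnegative, so by Pringsheim's theorem the series converges there.
\end{proof}

Let $t_\star=\inf_y\tau(y)$, so that $t_\star<\tau(0)$. For $\eta=0$, the time $\tau(0)$ is the blow-up time of the susceptibility equation, which is the critical time $t_c$ of \cite{SW}. (Alternatively, one can define $t_c=\tau(0)$ throughout. Lemma \ref{lem:giant} then shows that this is the critical time.)

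For $t>t_\star$ let $y_*=y_*(t)$ solve $\tau(y_*)=t$. Define
$$\psi(t)=Z(t,y_*),\qquad\theta(t)=\frac{\Sigma(t,y_*)}{\sqrt{2\pi|J_y(t,y_*)|}}.$$
By the implicit function theorem, $y_*$, $\psi$ and $\theta$ are $C^1$ in $(t,\eta)$, and analytic in $t$ when $\eta=0$. Since $Z(t,0)=0$ and $J(t,y_*)=0$, integration by parts gives
\begin{equation}\label{eqn:psi}
\psi(t)=-y_*^2\int_0^1vJ_y(t,vy_*)\,dv.
\end{equation}

\subsection{Proof of Theorem \ref{thm:densities}(i) and (ii)}
We prove \eqref{eqn:asymp} uniformly for small $|\eta|$ and for $t$ in a compact subset of $(t_\star,\infty)$, where $t_\star$ is the value for $\eta=0$. All constants are uniform in these parameters, by compactness.

By Lemma \ref{lem:char}, $p(t,z)$ converges for $\Re z<\psi=\psi(t)$. At $y_*$ we have $Z_y=0$ and $Z_{yy}=J_y<0$. So $\sqrt{\psi-Z(t,y)}$, taken positive for $y<y_*$, is an analytic coordinate near $y_*$. Thus there are $\delta>0$ and a bounded analytic function $G$ on a disc of radius $2\sqrt\delta$ about $0$ such that
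\begin{equation}\label{eqn:G}
p(t,z)=G\big(\sqrt{\psi-z}\big),\qquad G(0)=\Pi(t,y_*),\qquad G'(0)=-2\sqrt\pi\,\theta(t),
\end{equation}
for $|z-\psi|\leq2\delta$ and $\Re z<\psi$.

\begin{claim*}
If $\psi-\delta<\Re z<\psi$ and $\delta\leq|\Im z|\leq\pi$, then $|p_{zz}(t,z)|\leq C$.
\end{claim*}
\begin{proof}[Proof of claim]
Choose $y<y_*$ with $Z(t,y)=\Re z$. Solve $\dot\zeta=-V(s,\zeta)$ backwards in time from $\zeta(t)=z$. Since $\Re V(s,\zeta)\leq V(s,\Re\zeta)$, comparison gives
$$\Re\zeta(s)\leq Z(s,y)\leq Z(s,y_*).$$
So $\zeta$ stays in the region of convergence, $|u_0|\leq\Pi(s,y_*)$ and $|\dot\zeta|\leq C$. In particular $\zeta$ exists on $[0,t]$. By \eqref{eqn:riccati} and Gronwall's inequality, it is enough to show that $\int_0^tb|u_1|\,ds\leq C$.

Evaluate $J$ and $\Sigma$ at $y_*$, and put $\bar u=\Sigma/J=p_z(s,Z(s,y_*))$ for $s<t$. Then $d=\bar u-|u_1|\geq0$. Choose $s_1\in[t/2,t)$, with $t-s_1$ a small constant, so that $|\zeta(s_1)-z|\leq\delta/2$. Then $J(s_1)\geq c$. The number $\Im\zeta(s_1)$ is at distance at least $\delta/2$ from $2\pi\mathbb Z$. Comparing the terms $k=K+1$ and $k=K+2$ in the two series for $p_z$ therefore gives $d(s_1)\geq c$.

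The coefficients in \eqref{eqn:riccati} along $\zeta$ are bounded in absolute value by those along $Z(\cdot,y_*)$. Writing $\bar B_z=B_z(s,Z(s,y_*))$, we get, for almost every $s$,
$$\dot d\geq(2\bar B_z+b\bar u+b|u_1|)d,\qquad\dot J=-(\bar B_z+b\bar u)J.$$
Hence $\frac{d}{ds}\log(Jd)\geq b|u_1|$ on $[s_1,t)$. But $Jd\leq\Sigma\leq C$, so $\int_{s_1}^tb|u_1|\leq C$. Finally,
$$\int_0^{s_1}b|u_1|\leq\int_0^{s_1}b\bar u\leq-\log J(s_1)\leq C.\qedhere$$
\end{proof}

Put $E(z)=p_z(t,z)-\sqrt\pi\,\theta(t)(1-e^{z-\psi})^{-1/2}$. By \eqref{eqn:G}, near $\psi$ this is an analytic function of $\sqrt{\psi-z}$. Together with the claim, this gives
$$|E'(z)|\leq C|z-\psi|^{-1/2}\qquad\text{for }\psi-\delta<\Re z<\psi,\ |\Im z|\leq\pi.$$
Write $E(z)=\sum_ke_ke^{kz}$. Fourier inversion for $E'$ on the line $\Re z=u$, followed by $u\uparrow\psi$, gives $|e_k|\leq Ck^{-1}e^{-\psi k}$. Therefore
$$k^2\nu_k(t)e^{\psi k}=\sqrt\pi\,\theta(t)\binom{2k}{k}4^{-k}+O(1/k)=\theta(t)k^{-1/2}+O(1/k),$$
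which is \eqref{eqn:asymp}.

Now take $\eta=0$. Since $y_*(t_c)=0$ and $y_*'(t_c)\neq0$, \eqref{eqn:psi} gives $\psi(t_c)=\psi'(t_c)=0<\psi''(t_c)$. We have $\psi\geq0$ on $(t_\star,\infty)$, because $\sum_k\rho_k\leq m$. If $\psi(t)=0$, then $t$ is a minimum of $\psi$, so
$$0=\psi'(t)=\dot Z(t,y_*)=-b(t)(\Pi(t,y_*)-m(t)).$$
Then $(Z,\Pi)(t,y_*)=(Z,\Pi)(t,0)$, and uniqueness in \eqref{eqn:char} forces $y_*=0$, that is, $t=t_c$. This proves (ii), and also (i) for $t>t_\star$.

For the remaining times we use a stability estimate, valid on bounded time intervals:
\begin{equation}\label{eqn:stable}
\text{if each rate is multiplied by }e^{O(\eta)},\text{ then }\nu_k\text{ is multiplied by }e^{O(k\eta)}.
\end{equation}
To see this, put $\Phi(s)=\int_0^s(\sum_jc_j+bm)$ and $\tilde\nu_k=e^{k\Phi}\nu_k$. Then
$$\tilde\nu_k'=a_ke^{k\Phi}+\sum_{j<k-K}c_je^{j\Phi}(k-j)\tilde\nu_{k-j}+\frac b2\sum_{\substack{i+j=k\\ i,j>K}}ij\,\tilde\nu_i\tilde\nu_j.$$
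The function $\Phi$ changes by $O(\eta)$, and $a_k=0$ for $k>2K$. So every coefficient changes by a factor of at most $e^{C|\eta|}$. By induction, $\tilde\nu_k$ changes by a factor of at most $e^{C|\eta|(2k-1)}$, which proves \eqref{eqn:stable}.

Each nonzero rate $\varrho$ in \eqref{eqn:rates} is analytic on $[0,\infty)$ and positive on $(0,\infty)$, so $s\varrho'(s)/\varrho(s)$ is bounded on bounded intervals. Applying \eqref{eqn:stable} to a linear change of time gives
\begin{equation}\label{eqn:timechange}
\nu_k(s)=\nu_k(t)e^{O(k|s-t|/t)}\qquad\text{for }|s-t|\leq t/2.
\end{equation}
Fix $t>0$ and $i,j>K$, and let $k=i+j$. By \eqref{eqn:ODE} and \eqref{eqn:timechange},
$$\nu_k(t)\geq\frac12\int_{t-t/k}^tb(s)\rho_i(s)\rho_j(s)e^{-Ck(t-s)}ds\geq c\,\frac{ij}{k}\nu_i(t)\nu_j(t)\geq c\,\nu_i(t)\nu_j(t).$$
By Fekete's lemma, the limit $\psi(t)$ in (i) exists and is finite. If $t<t_c$, choose $y>0$ with $\tau(y)>t$. Then $\psi(t)\geq Z(t,y)>0$ by Lemma \ref{lem:char}.\qed

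\subsection{Proof of Lemma \ref{lem:estimates}}\label{sec:estimates}
For $s<t_c$, Lemma \ref{lem:char} gives $\sum_j\rho_j(s)=\Pi(s,0)=m(s)$. Part (a) follows by summation once we know that
\begin{equation}\label{eqn:tail}
\rho_j(s)\leq Cj^{-3/2}e^{-c\eps^2j}\qquad(s\in\mathcal I).
\end{equation}

Suppose first that the limit of $t(n)$ is not $t_c$. Then $\eps=\Theta(1)$, $k_0=O(1)$ and $\bk=O(\log n)$. Above $t_c$, \eqref{eqn:tail} follows from Theorem \ref{thm:densities}. Below $t_c$ it follows from $\rho_j(s)\leq\Pi(s,y)e^{-jZ(s,y)}$ with a small fixed $y>0$. Part (b) holds because $\chi_k\leq km$. Part (c) follows from \eqref{eqn:stable} and \eqref{eqn:timechange}, and (d) holds because $\nu_{k_0}(t)\geq c$.

Suppose now that $t\to t_c$, so that $k_0\to\infty$. Theorem \ref{thm:densities}(ii) gives \eqref{eqn:tail}, and also $n\bar\nu_{k_0}(t)\geq c\Lambda$. For $s\in\mathcal I$ we have $y_*^\eta(s)=O(\eps+\eta)=O(\eps)$, and so $\psi^\eta(s)=O(\eps^2)$ by \eqref{eqn:psi}. We use Lemma \ref{lem:compare}(i), the inequality $\min(u,1)\leq2(1-e^{-u})$ and \eqref{eqn:G}, all for the perturbed rates. They give
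\begin{align*}
\frac{\chi_k^\eta(s)}{2k}\leq m(s)-p(s,-1/k)&=\Pi(s,0)-\Pi(s,y_*)+G(0)-G\big(\sqrt{\psi+1/k}\big)\\
&=O(\eps+k^{-1/2}).
\end{align*}
This proves (b).

For $s\in[t^-,t^+]$, both $y_*$ and the integral in \eqref{eqn:psi} change by $O(n^{-2/5})$ when $(t,0)$ is replaced by $(s,\eta)$. Hence $\psi^\eta(s)-\psi(t)=O(\eps n^{-2/5})$, and for $k\leq\bk$,
$$k|\psi^\eta(s)-\psi(t)|=O(\eps^{-1}n^{-2/5}\log\Lambda)=O(n^{-1/15}\log n).$$
Also $\theta^\eta(s)/\theta(t)\to1$. So (c) follows from the uniform version of \eqref{eqn:asymp}.\qed

\subsection{Some examples}
Here $\eta=0$ and $y\geq0$, and the constants do not depend on $y$. We evaluate $u_q$ along $Z(\cdot,y)$, so that $u_0=\Pi$. Before time $\tau(y)$ we have $Z\geq0$. The function $w=e^{-Z}$ satisfies
\begin{equation}\label{eqn:w}
\dot w=\sum_jc_j(w^{1-j}-w)+bw(\Pi-m),\qquad w(0)=e^{-y}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:densities}(iii)]
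Let $K\leq2$ and suppose that $t_\star>0$. For every $y$, the function $u_1$ is finite on $[0,t_\star]$ and satisfies $\dot u_1\geq bu_1^2$. Hence $\Pi\leq u_1\leq C$ on $[0,t_\star/2]$.

If $K=2$ then $c_2\leq2x_2\leq Cs$. So for both values of $K$, \eqref{eqn:w} shows that $\dot w\leq C$ whenever $w\geq s$. Therefore $w\leq e^{-y}+Cs$ on $[0,t_\star/2]$. Next, $a_{K+1}\geq cx_1^2x_K^2\geq cs^K$ on this interval, since $x_2'(0)>0$ when $K=2$. Thus
$$\Pi(t_\star/2,y)\geq c\int_0^{t_\star/2}\frac{s^K\,ds}{(e^{-y}+Cs)^{K+1}}\longrightarrow\infty\qquad\text{as }y\to\infty,$$
which contradicts $\Pi\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $K=18$. Give rank $1$ to edges with endpoint types $\{1,\omega\}$, rank $2$ to those with types $\{1,1\}$, and rank $3$ to all others. The rule keeps the edge of smaller rank, and the first edge in case of a tie. Under this rule large components appear slowly but grow quickly.

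As $s\to0$ we have $c_1(s)=2+O(s)$. For a pair $\{i,j\}$ of rank $3$ we have $g_{ij}\leq2(1-x_1^2)=O(s)$. Starting from $x_1\leq1$ and $x_2=O(s)$, induction gives $x_k=O(s^{3k/2-2})$ for $k\leq K$. Hence
$$a_k=O(s^{3k/2-3})\quad(k\geq19),\qquad c_j=O(s^{3j/2-1})\quad(j\geq2).$$
By \eqref{eqn:w}, $\dot w\geq c_1-Cw$. So there is $s_1>0$, independent of $y$, such that $w\geq3s/2$ on $(0,s_1]$. After decreasing $s_1$, we have on this interval
$$B_z,\ B_{zz},\ B_{zzz}\leq2/s,\qquad A,\ A_z,\ A_{zz}\leq Cs^{13/2}.$$
For fixed $y$, each of $u_0,u_1,u_2$ is $o(s^7)$ as $s\to0$. For such a function, the inequality $\dot u\leq Cs^{13/2}+7u/s$ implies $u\leq2Cs^{15/2}$. Apply this to $u_0$, then to $u_1$ for as long as $u_1\leq1$, and then to $u_2$, using \eqref{eqn:riccati}. After decreasing $s_1$ again, we obtain
$$u_0,\ u_1,\ u_2\leq Cs^{15/2}<1\qquad\text{on }(0,s_1]\text{ for all }y\geq0.$$
Since $u_1$ blows up at $\tau(y)$, this shows that $t_\star\geq s_1$.

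Fix $t\in(0,s_1]$. As $y\to\infty$, $Z(t,y)$ increases to a finite limit $z_\infty$. The bound on $u_2$ and monotone convergence give $\sum_kk^3\nu_k(t)e^{kz_\infty}<\infty$.

We next show that $z_\infty=\psi(t)$. The bounds above and \eqref{eqn:w} give $\dot w\leq C$, so $B_z\geq c_1/w\geq c/(s+e^{-y})$. Differentiating \eqref{eqn:PDE} $q$ times and dropping nonnegative terms gives $\dot u_q\geq a_{K+1}+qB_zu_q$. Therefore
$$u_q(t)\geq\int_0^ta_{K+1}(s)\Big(\frac{t+e^{-y}}{s+e^{-y}}\Big)^{cq}ds.$$
The analytic function $a_{K+1}$ vanishes to finite order at $0$. So for large $q$ the right side tends to infinity with $y$. Hence $p(t,\cdot)$ does not converge beyond $z_\infty$, and $z_\infty=\psi(t)$.

It follows that $\bar\nu_k(t)=o(k^{-3}e^{-\psi(t)k})$. Thus $n\bar\nu_k(t)\to0$ for $k=\lceil\psi(t)^{-1}(\log n-3\log\log n)\rceil$, and Theorem \ref{thm:main} shows that $L_1(t)<k$ whp.
\end{proof}

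\end{document}
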